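\documentclass[12pt,notitlepage]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}

\title{Amenable groups can have Morse elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morse elements are the elements of a finitely generated group that behave like infinite order elements of a hyperbolic group. They include all generalized loxodromic elements, and a group that has one has cut points in all of its asymptotic cones. Olshanskii, Osin and Sapir ask whether an amenable group that is not virtually cyclic can have cut points in all of its asymptotic cones. We show that it can, by giving an elementary amenable example in which every element of infinite order is Morse. More generally, every infinite finitely generated group has an extension with locally finite kernel that contains a Morse line. In particular, there are examples that are residually finite amenable torsion groups.
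\end{abstract}

\section{Introduction}

A quasi-geodesic $\gamma$ in a metric space is \emph{Morse} if for every $\lambda\geq 1$ there is a constant $M$ such that every $(\lambda,\lambda)$-quasi-geodesic with endpoints on $\gamma$ lies in the $M$-neighborhood of $\gamma$. A \emph{Morse line} is a bi-infinite Morse quasi-geodesic. An element $g$ of a finitely generated group is \emph{Morse} if $n\mapsto g^n$ is a Morse line in the Cayley graph.

These notions were studied by Dru\c{t}u, Mozes and Sapir \cite{DMS}, who show that a group containing a Morse line has cut points in all of its asymptotic cones. Following Dru\c{t}u and Sapir \cite{DS}, we call a group with the latter property \emph{constricted}.

The main source of Morse elements is the class of acylindrically hyperbolic groups \cite{O}. By a theorem of Sisto \cite{S}, an element that is loxodromic for some acylindrical action on a hyperbolic space is Morse. Acylindrically hyperbolic groups contain non-abelian free subgroups and have no infinite amenable normal subgroups \cite{DGO}, so they are far from amenable. In the other direction, if a finitely generated group satisfies a law and is not virtually cyclic, then none of its asymptotic cones has a cut point \cite{DS}. This applies, for instance, to solvable groups.

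Between these two extremes lie the examples of Olshanskii, Osin and Sapir \cite{OOS}. Using small cancellation over hyperbolic groups, they construct constricted torsion groups, as well as groups that have Morse elements although all their proper subgroups are cyclic. By a different method, they construct an elementary amenable group, not virtually cyclic, for which \emph{some} asymptotic cone is a tree.

In \cite[Section 7]{OOS} they ask whether there is a finitely generated amenable constricted group that is not virtually cyclic. The problem reappears in the work of Cordes and Hume \cite{CH2}, who note that no amenable group of positive stable dimension is known, apart from virtually cyclic groups. (Stable dimension is defined in \cite{CH1}, and it is positive as soon as there is a Morse line.) To our knowledge both problems have remained open. We show that such groups exist:

\begin{theorem}\label{thm:1}
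There is a $2$-generated residually finite group $G=N\rtimes\ZZ$, with $N$ infinite and locally finite, in which every element of infinite order is Morse. In particular, $G$ is elementary amenable, constricted, and not virtually cyclic.

Moreover, given any function $f\colon\NN\to\NN$, one can choose $G$ so that the following holds for each $g\in G$ of infinite order and all sufficiently large $R$. Every path from $g^i$ to $g^j$, with $i<0<j$, that stays at distance at least $R$ from the identity has length at least $f(R)$.
\end{theorem}

If we ask only for a Morse line, then $\ZZ$ can be replaced by any infinite group.

\begin{theorem}\label{thm:2}
Let $Q$ be an infinite finitely generated group. There is a finitely generated group $G=N\rtimes Q$, with $N$ an infinite locally finite $2$-group, that contains a Morse line and so is constricted. Every element of infinite order in $Q$ is the image of a Morse element of $G$. If $Q$ is residually finite, then so is $G$.
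\end{theorem}

Taking $Q=A\times\ZZ$ shows that every finitely generated amenable group $A$ is a retract of an amenable group with a Morse element. Taking $Q$ to be Grigorchuk's $2$-group of intermediate growth \cite{G} gives a residually finite amenable torsion group that is constricted.

The strategy comes from Abbott's proof \cite{A} that Dunwoody's inaccessible group \cite{D} has no universal acylindrical action. That group splits over larger and larger finite subgroups. Each Bass--Serre tree detects some loxodromic elements, while the growth of the finite subgroups prevents any one acylindrical action from detecting them all. We also use a sequence of splittings over growing finite subgroups, but they are splittings of successive approximations to $G$, and the same element is loxodromic in all of the trees. Each tree controls this element on one range of scales, and together these ranges cover every scale. Meanwhile the finite subgroups accumulate to a locally finite normal subgroup. For Theorem \ref{thm:2} we split the kernel instead, and use retractions to control the edge groups.

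For $Q=\ZZ$ our presentations are, up to the choice of parameters, those of the elementary amenable groups in \cite{OOS}. What is new in that case is the control of all scales at once.

\section{Lamplighter groups with nilpotent lamps}

Let $Q$ be an infinite group with a fixed finite generating set. Write $e$ for its identity and $B(q,m)$ for the closed ball of radius $m$ about $q$ in the left-invariant word metric. Let $1\leq c_1\leq c_2\leq\cdots$ be integers, to be chosen later. Define $N$ to be the group with generators $a_q$, for $q\in Q$, subject to the relations $a_q^2=1$ and, for each $n\geq 1$, the relations
\begin{equation}\tag{$R_n$}
[a_{q_0},a_{q_1},\dots,a_{q_{c_n}}]=1\quad\text{whenever }\diam\{q_0,\dots,q_{c_n}\}\leq n.
\end{equation}
Here the brackets denote a left-normed commutator. If $S\subset Q$ has diameter at most $n$, then the subgroup $N(S)$ generated by $\{a_q: q\in S\}$ is nilpotent of class at most $c_n$. It is generated by finitely many involutions, so it is a finite $2$-group. Thus $N$ is a locally finite $2$-group. It is infinite, because its abelianization is $\bigoplus_Q\ZZ/2\ZZ$.

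The group $Q$ acts on $N$ by $ha_qh^{-1}=a_{hq}$, and we set
\[G=N\rtimes Q.\]
This group is generated by $a=a_e$ together with the generators of $Q$. We write $d$ for the resulting word metric. By a path we mean an edge path in the Cayley graph, and $|p|$ denotes the length of a path $p$.

For $m\geq 0$, let $N_m$ be defined in the same way as $N$, but imposing $(R_n)$ only for $n\leq m$, and let $G_m=N_m\rtimes Q$. These groups depend only on $c_1,\dots,c_m$, and they map onto $N$ and $G$ respectively.

For $S\subset Q$, let $N_m(S)$ be the group presented by the generators $a_q$ with $q\in S$ and those relations of $N_m$ that involve only these generators. A commutator becomes trivial when one of its entries is killed. Hence killing the generators outside $S$ defines a homomorphism
\[\rho_S\colon N_m\to N_m(S),\]
which is a left inverse to the natural map $N_m(S)\to N_m$. We may therefore regard $N_m(S)$ as a subgroup of $N_m$, and $\rho_S$ as a retraction.

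Let $q\in S$ and $B=B(q,m)$. Every defining relation of $N_m$ either does not involve $a_q$ or involves only generators indexed by $B$. So, just as for graph products, there is a splitting
\begin{equation}\label{eq:split}
N_m(S)=N_m(S\cap B)*_{N_m((S\cap B)\setminus\{q\})}N_m(S\setminus\{q\}).
\end{equation}

We first show that $G_m$ can be made to approximate $G$ as closely as we like.

\begin{lemma}\label{lem:approx}
Given $c_1,\dots,c_m$ and $\ell$, there is a constant $c$ with the following property. If $c_{m+1}\geq c$, then every word of length at most $\ell$ that is trivial in $G$ is trivial in $G_m$.
\end{lemma}

\begin{proof}
We claim that $N_m(S)$ is residually a finite $2$-group for every finite $S$, and we argue by induction on $|S|$. If $\diam S\leq m$, then $N_m(S)$ is itself a finite $2$-group. Otherwise choose $q\in S$ with $S\not\subset B(q,m)$. Then \eqref{eq:split} has the form $N_m(S)=A_1*_CA_2$, where the claim holds for $A_1$ and $A_2$, and $C$ is a retract of both.

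We now follow the argument of Boler and Evans \cite{BE}. Write $A_k=K_k\rtimes C$, so that $N_m(S)=(K_1*K_2)\rtimes C$, and let $g$ be a non-trivial element. If $g$ has non-trivial image in $C$, we are done, since $C\leq A_1$. Otherwise $g$ is a non-empty reduced word in $K_1*K_2$. Choose normal subgroups $A_k'\lhd A_k$ of $2$-power index that contain none of its syllables, and put
\[\bar K_k=K_k/(K_k\cap A_k'),\qquad \bar C=C/(C\cap A_1'\cap A_2').\]
Since $[A_k',K_k]\leq K_k\cap A_k'$, the group $\bar C$ acts on $\bar K_k$, and $g$ survives in $(\bar K_1*\bar K_2)\rtimes\bar C$. This group maps onto the finite $2$-group $(\bar K_1\times\bar K_2)\rtimes\bar C$ with finitely generated free kernel. The characteristic subgroups of $2$-power index in a finitely generated free group have trivial intersection, so $g$ survives in a finite $2$-group. This proves the claim.

Now consider the finitely many words of length at most $\ell$ that are non-trivial in $G_m$. Those with non-trivial image in $Q$ are non-trivial in $G$. The others represent elements of $N_m(S)$ for some finite $S$. By the claim and the retraction $\rho_S$, there is a homomorphism from $N_m$ to a finite $2$-group that kills none of them. Let $c$ be the nilpotency class of this $2$-group. If $c_{m+1}\geq c$, then the homomorphism respects $(R_n)$ for all $n>m$, and so it factors through $N$.
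\end{proof}

Thus we may choose numbers in the order $\ell_0,c_1,\ell_1,c_2,\dots$, with each $\ell_m$ arbitrary and each $c_{m+1}$ large enough, so that for every $m\geq 0$,
\begin{equation}\label{eq:lift}
\text{every loop of length at most $\ell_m$ in $G$ lifts to a loop in $G_m$.}
\end{equation}
It will be important that $\ell_m$ is allowed to depend on $c_1,\dots,c_m$. Residual finiteness holds whatever choices we make.

\begin{lemma}\label{lem:rf}
If $Q$ is residually finite, then so is $G$.
\end{lemma}

\begin{proof}
It is enough to find a finite index subgroup of $G$ that misses a given non-trivial $g\in N$. Choose $m\geq 1$ and a set $S$ of diameter at most $m$ with $g\in N(S)$. Let $Q_0$ be a finite index normal subgroup of $Q$ with no non-trivial element of length at most $2m$. For $s,s'\in S$ and $z\in Q_0\setminus\{e\}$, the element $s^{-1}zs'=(s^{-1}zs)(s^{-1}s')$ has length greater than $m$. So the translates $zS$, for $z\in Q_0$, are pairwise more than $m$ apart.

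Define $\phi(a_{zs})=a_s$ for $z\in Q_0$ and $s\in S$, and let $\phi$ kill all other generators. For $n\geq m$, the map $\phi$ respects $(R_n)$ because $N(S)$ has class at most $c_m\leq c_n$. For $n<m$, a relation in $(R_n)$ either involves a generator killed by $\phi$, or has all its indices in one translate $zS$, in which case it is sent to another relation in $(R_n)$. Hence $\phi\colon N\to N(S)$ is a homomorphism, and $\phi(g)=g$. It is invariant under $Q_0$, so it extends to $N\rtimes Q_0$ by killing $Q_0$. The kernel of this extension is the required subgroup.
\end{proof}

We recognize Morse lines by the following criterion. It is a version of a standard fact (compare \cite[Proposition 3.24]{DMS}), and the proof is the usual proof of the Morse lemma \cite[Theorem III.H.1.7]{BH}.

\begin{lemma}\label{lem:crit}
Let $\gamma\colon\ZZ\to G$ satisfy $|i-j|\leq d(\gamma(i),\gamma(j))\leq\Lambda|i-j|$ for some $\Lambda$ and all $i,j$. Suppose there is a non-decreasing function $\sigma$, with $\sigma(x)/x\to 0$ as $x\to\infty$, such that
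\[d(\gamma(l),p)\leq\sigma(|p|)\]
whenever $i<l<j$ and $p$ is a path from $\gamma(i)$ to $\gamma(j)$. Then $\gamma$ is a Morse line and $G$ is constricted.
\end{lemma}

\begin{proof}
Every quasi-geodesic is at bounded Hausdorff distance from a quasi-geodesic edge path with the same endpoints and controlled constants. So let $p$ be a path from $\gamma(i)$ to $\gamma(j)$, with $i\leq j$, such that any subpath with endpoints $x,y$ has length at most $\lambda d(x,y)+\lambda$. Let $R$ be the maximum of $d(\gamma(l),p)$ over $i\leq l\leq j$. We first bound $R$, so assume that $R>0$ and that it is attained at $l$.

Put $l_-=\max(i,l-2R)$ and $l_+=\min(j,l+2R)$, and join $\gamma(l_\pm)$ to nearest vertices of $p$ by geodesics. Each of these geodesics is either trivial, or has length at most $R$ and starts at distance at least $2R$ from $\gamma(l)$. Together with a subpath of $p$, they form a path from $\gamma(l_-)$ to $\gamma(l_+)$ that stays at distance at least $R$ from $\gamma(l)$. Estimating its length gives
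\[R\leq\sigma\big(2R+\lambda(4\Lambda+2)R+\lambda\big),\]
which bounds $R$ in terms of $\lambda$, $\Lambda$ and $\sigma$.

Now choose a nearest vertex $x_k$ of $p$ to each $\gamma(k)$ with $i\leq k\leq j$, taking $x_i$ and $x_j$ to be the endpoints of $p$. The subpaths between $x_k$ and $x_{k+1}$ have length at most $\lambda(2R+\Lambda)+\lambda$, and they cover $p$ if $i<j$. If $i=j$, then $|p|\leq\lambda$. In either case $p$ lies in a uniformly bounded neighborhood of $\gamma$, so $\gamma$ is Morse.

Finally, consider an asymptotic cone with scaling sequence $(d_n)$. By homogeneity we may base it at $\gamma(0)$. Let $o$ be the base point, and let $x_\pm\neq o$ be the limits of $\gamma(\pm\lfloor d_n\rfloor)$. If $o$ did not separate $x_-$ from $x_+$, then for some $\epsilon>0$ they would be joined by a finite chain of points at distance more than $2\epsilon$ from $o$, with steps shorter than $\epsilon$. Represent these points by sequences and join consecutive representatives by geodesics. For arbitrarily large $d_n$ we obtain a path of length $O(d_n)$ from $\gamma(-\lfloor d_n\rfloor)$ to $\gamma(\lfloor d_n\rfloor)$ that stays at distance at least $\epsilon d_n$ from $\gamma(0)$. This contradicts $\sigma(x)/x\to 0$.
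\end{proof}

It therefore remains to show that a path with endpoints on a suitable line must come close to every intermediate point of the line. In both proofs we lift the path to some $G_m$ and follow it in a Bass--Serre tree.

\begin{proof}[Proof of Theorem \ref{thm:1}]
We may assume that $f$ is non-decreasing and that $f(R)\geq R^2$. Let $Q=\langle t\rangle\cong\ZZ$, and write $a_i=t^iat^{-i}$. Then $G$ is generated by $a$ and $t$, and it is residually finite by Lemma \ref{lem:rf}. We call the image of an element in $\ZZ$ its \emph{height}. The elements of infinite order in $G$ are those of non-zero height.

Let $F_m=N_m(\{0,\dots,m\})$. This is a finite group that depends only on $c_1,\dots,c_m$. Put $\ell_0=0$, and for $m\geq 1$ put
\[\Delta_m=(2m+1)|F_{m-1}|,\qquad \ell_m=m\,f(2\Delta_{m+1}).\]
Since $\ell_m$ depends only on $c_1,\dots,c_m$, we can choose the sequence $(c_n)$ so that \eqref{eq:lift} holds.

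Let $m\geq 1$. Every defining relation of $N_m$ is conjugate, by a power of $t$, to one that involves only $a_0,\dots,a_m$. Hence
\[G_m=\langle F_m,\,t\mid ta_it^{-1}=a_{i+1}\text{ for }0\leq i<m\rangle\]
is an HNN extension of $F_m$. Its Bass--Serre tree $T_m$ has vertices $xF_m$ and edges $xC_m$, where $C_m=\langle a_1,\dots,a_m\rangle$ and the edge $xC_m$ joins $xF_m$ to $xtF_m$. The group $C_m$ is a quotient of $F_{m-1}$, and each of its generators has length at most $2m+1$. So every element of $C_m$ has length at most $\Delta_m$.

The map $x\mapsto xF_m$ sends the Cayley graph of $G_m$ to $T_m$. It collapses the $a$-edges and sends the $t$-edge from $x$ to $xt$ to the edge $xC_m$. Thus two $t$-edges with the same image have initial vertices at distance at most $\Delta_m$. Height is well defined on the vertices of $T_m$.

Now let $g\in G$ have infinite order. Replacing $g$ by its inverse if necessary, assume that it has height $k\geq 1$. Fix a word of length $s$ representing $g$. Then $|i-j|\leq d(g^i,g^j)\leq s|i-j|$ for all $i,j$. Let $p$ be a path from $g^i$ to $g^j$, where $i<0<j$. We claim that for every $m\geq 1$,
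\begin{equation}\label{eq:cut}
(s+1)|p|\leq\ell_m\quad\Longrightarrow\quad d(1,p)\leq\Delta_m+s^2+s.
\end{equation}

Let $\alpha$ be the path from $g^i$ to $g^j$ that reads the chosen word $j-i$ times. Since $j-i\leq|p|$, the loop formed by $p$ and $\alpha$ has length at most $(s+1)|p|\leq \ell_m$, so it lifts to a loop in $G_m$. The lifts of $p$ and $\alpha$ project to paths in $T_m$ with the same endpoints, one of negative height and one of positive height. The geodesic between these endpoints contains an edge joining heights $0$ and $1$, and both paths must cross this edge. Hence some vertex of $p$ is within $\Delta_m$ of a vertex $y$ of $\alpha$ of height $0$. The vertex $y$ is within $s$ of some $g^n$, and comparing heights gives $|n|\leq s$. So $d(1,y)\leq s^2+s$, which proves \eqref{eq:cut}.

Let $R=d(1,p)$, and let $m$ be the largest integer with $\Delta_m+s^2+s<R$. If $R$ is large enough in terms of $s$, then such an $m$ exists, and $m\geq s+1$ and $\Delta_{m+1}\geq s^2+s$. By maximality, $R\leq\Delta_{m+1}+s^2+s\leq 2\Delta_{m+1}$. Now \eqref{eq:cut} gives
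\[|p|>\frac{\ell_m}{s+1}\geq f(2\Delta_{m+1})\geq f(R).\]
This proves the last assertion of the theorem.

Since $f(R)\geq R^2$, it follows that $d(1,p)\leq\sqrt{|p|}+R_0$ for a constant $R_0$ depending only on $g$. Translating by powers of $g$, we see that $\gamma(n)=g^n$ satisfies the hypotheses of Lemma \ref{lem:crit}. Therefore $g$ is Morse and $G$ is constricted.
\end{proof}

For general $Q$ we use the splittings \eqref{eq:split} of $N_m$ in place of the HNN extensions above, and we take a line that lights a new lamp at every step.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put
\[E_m=2(2m+1)|B(e,m)|,\qquad \ell_m=2^{E_{m+1}},\]
and choose $(c_n)$ so that \eqref{eq:lift} holds. The statement about residual finiteness is Lemma \ref{lem:rf}.

Let $(q_i)_{i\in\ZZ}$ be a sequence of distinct elements of $Q$, with $q_0=e$, such that the elements $q_i^{-1}q_{i+1}$ have bounded length. Such a sequence exists, because the Cayley graph of $Q$ contains a bi-infinite geodesic. Define $b_i\in N$ by $b_0=1$ and $b_{i+1}=b_ia_{q_i}$, and let
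\[\gamma(i)=b_iq_i.\]
Then $\gamma(i+1)=\gamma(i)\,a\,q_i^{-1}q_{i+1}$, so consecutive points of $\gamma$ are joined by paths of length at most some constant $\Lambda$, each consisting of one $a$-edge followed by edges labelled in $Q$. If $h\in Q$ has infinite order, then we may take $q_i=h^i$, and in this case $\gamma(i)=(ah)^i$. Thus it suffices to show that every such $\gamma$ satisfies the hypotheses of Lemma \ref{lem:crit}.

Write vertices of the Cayley graph in the form $bq$, with $b\in N$ and $q\in Q$. An edge labelled by a generator of $Q$ does not change $b$, while the $a$-edge at $bq$ leads to $ba_qq$. The \emph{lamp word} of a path is obtained by recording the letter $a_q$ each time the path crosses such an $a$-edge.

Let $p$ be a path from $\gamma(i)$ to $\gamma(j)$, where $i<j$, and let $w$ be its lamp word. Then $w$ is equal in $N$ to
\[v=a_{q_i}a_{q_{i+1}}\cdots a_{q_{j-1}}.\]
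The letters of $v$ are distinct. Passing to the abelianization of $N$, we see that each of them occurs in $w$, and so
\[j-i=|v|\leq|w|\leq|p|.\]
In particular $j-i\leq d(\gamma(i),\gamma(j))\leq\Lambda(j-i)$.

The path $p$ and the path along $\gamma$ form a loop of length at most $(\Lambda+1)|p|$. Let $m\geq 0$ be the least integer with $(\Lambda+1)|p|\leq\ell_m$. By \eqref{eq:lift}, we have $w=v$ in $N_m$. Moreover, either $m=0$ and $E_m=2$, or $2^{E_m}=\ell_{m-1}<(\Lambda+1)|p|$. In both cases
\begin{equation}\label{eq:log}
E_m\leq 2+\log_2\big((\Lambda+1)|p|\big).
\end{equation}

For $i\leq l<j$, let $n_l$ be the total number of letters of $v$ and $w$ whose index lies in $B(q_l,m)$. We claim that
\begin{equation}\label{eq:near}
d(\gamma(l),p)\leq(2m+1)\,n_l.
\end{equation}

Write $q=q_l$ and $B=B(q,m)$. Consider the Bass--Serre tree of the splitting \eqref{eq:split} with $S=Q$. Its vertices are the cosets of $A=N_m(B)$ and of $A'=N_m(Q\setminus\{q\})$. We have $v=v_1a_qv_2$, where $v_1=a_{q_i}\cdots a_{q_{l-1}}$ and $v_2$ lie in $A'$, while $a_q\in A\setminus A'$. So the geodesic from $A'$ to $vA'$ has length two, and its midpoint is $v_1A$.

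The word $w$ also determines a path from $A'$ to $wA'=vA'$, through the vertices $xA'$ where $x$ is a prefix of $w$. Letters other than $a_q$ do not move this vertex, and the letter $a_q$ moves it from $xA'$ through $xA$ to $xa_qA'$. This path must visit $v_1A$. Hence there is a prefix $x$ of $w$, followed in $w$ by the letter $a_q$, such that
\[u=v_1^{-1}x\in A.\]
Since $\rho_B$ is the identity on $A$, we have $u=\rho_B(v_1)^{-1}\rho_B(x)$. So $u$ is a product of at most $n_l$ generators $a_r$ with $r\in B$.

The $a$-edge of $p$ that corresponds to this occurrence of $a_q$ begins at the vertex
\[b_ixq=b_iv_1uq=b_luq=\gamma(l)\,(q^{-1}uq).\]
For $r\in B$, the element $q^{-1}a_rq=(q^{-1}r)\,a\,(q^{-1}r)^{-1}$ has length at most $2m+1$. This proves \eqref{eq:near}.

Because the $q_l$ are distinct, each letter of $v$ or $w$ contributes to $n_l$ for at most $|B(e,m)|$ values of $l$. Summing \eqref{eq:near} therefore gives
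\begin{equation}\label{eq:sum}
\sum_{l=i}^{j-1}d(\gamma(l),p)\leq(2m+1)\,|B(e,m)|\,(|v|+|w|)\leq E_m|p|.
\end{equation}

Finally, fix $l$ with $i<l<j$, and let $R=d(\gamma(l),p)$. The function $k\mapsto d(\gamma(k),p)$ is $\Lambda$-Lipschitz and vanishes at $i$, so $l-i\geq R/\Lambda$. Hence every integer $k$ with $l-R/(2\Lambda)\leq k\leq l$ indexes a term of the sum in \eqref{eq:sum}. There are at least $R/(2\Lambda)$ such terms, and each is at least $R/2$. Thus $R^2\leq 4\Lambda E_m|p|$. By \eqref{eq:log}, the hypotheses of Lemma \ref{lem:crit} hold with
\[\sigma(x)=\sqrt{4\Lambda x\big(2+\log_2((\Lambda+1)x)\big)}.\qedhere\]
\end{proof}

None of the groups $G$ is acylindrically hyperbolic, since $N$ is an infinite amenable normal subgroup. As in \cite{A}, the failure is visible in the finite subgroups. In the proof of Theorem \ref{thm:1}, each $G_m$ acts acylindrically on $T_m$, but for $n\leq m$ the subgroup $\langle a_0,\dots,a_n\rangle$ has order at least $2^{n+1}$ and fixes a segment of length $m-n$. So the acylindricity constants cannot be chosen independently of $m$.

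Our construction imposes new relations at infinitely many scales. It leaves open whether there is a finitely presented amenable constricted group that is not virtually cyclic.

\begin{thebibliography}{99}

\bibitem{A} C.~R. Abbott, \emph{Not all finitely generated groups have universal acylindrical actions}, Proc. Amer. Math. Soc. 144 (2016), 4151--4155.

\bibitem{BE} J. Boler and B. Evans, \emph{The free product of residually finite groups amalgamated along retracts is residually finite}, Proc. Amer. Math. Soc. 37 (1973), 50--52.

\bibitem{BH} M.~R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CH1} M. Cordes and D. Hume, \emph{Stability and the Morse boundary}, J. Lond. Math. Soc. 95 (2017), 963--988.

\bibitem{CH2} M. Cordes and D. Hume, \emph{Relatively hyperbolic groups with fixed peripherals}, Israel J. Math. 230 (2019), 443--470; arXiv:1609.05154.

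\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156.

\bibitem{DMS} C. Dru\c{t}u, S. Mozes and M. Sapir, \emph{Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math. Soc. 362 (2010), 2451--2505.

\bibitem{DS} C. Dru\c{t}u and M. Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005), 959--1058.

\bibitem{D} M.~J. Dunwoody, \emph{An inaccessible group}, in Geometric group theory, Vol. 1 (Sussex, 1991), London Math. Soc. Lecture Note Ser. 181, Cambridge Univ. Press, 1993, 75--78.

\bibitem{G} R.~I. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984), 939--985.

\bibitem{OOS} A.~Yu. Olshanskii, D.~V. Osin and M.~V. Sapir, \emph{Lacunary hyperbolic groups}, with an appendix by M. Kapovich and B. Kleiner, Geom. Topol. 13 (2009), 2051--2140.

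\bibitem{O} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{S} A. Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. 283 (2016), 649--658.

\end{thebibliography}

\end{document}
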